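\documentclass{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\sem}[1]{\langle #1\rangle}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\UC}{\mathcal{UC}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\dc}{\mathrm{dc}}
\setlist[enumerate]{label={(\alph*)}}

\begin{document}
\title{Tight bounds on the size of propagating encodings for finite constraint languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many clauses are needed to make unit propagation complete for
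a system of constraints when auxiliary variables are unrestricted. Fix a finite
constraint language with equality and consider systems of $m$ constraints, each
switched on by a selector variable. The worst-case size of an encoding in which
unit propagation detects every inconsistent partial assignment of the inputs is
$\Theta(m)$, $m^{2-o(1)}$, or superpolynomial, according to whether the language
has width one, larger bounded width, or unbounded width. If all implied input
literals have to be derived, the possibilities are $\Theta(m)$, $m^{2-o(1)}$,
$m^{3-o(1)}$, and superpolynomial. One explicit construction attains the optimal
exponent in every polynomial case. We obtain the exact exponents for Horn and
q-Horn formulas and show that the cubic unit refutation complete encoding of
q-Horn formulas by Ku\v{c}era and Savick\'y is optimal up to a polylogarithmic
factor, which answers their question. We also prove that every two levels of the
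hierarchy of generalized unit propagation are separated by a polynomial gap, even
with unrestricted auxiliary variables.
\end{abstract}

\section{Introduction}

A SAT solver sees a constraint only through its encoding in conjunctive normal
form (CNF), and most of its reasoning is unit propagation. One therefore asks for
encodings in which unit propagation finds every conflict, or even every implied
literal. Depending on whether auxiliary variables are included in this
requirement, one obtains unit refutation complete (URC) and propagation complete
(PC) encodings~\cite{V94,BM12}, or the weaker consistency checking (CC) and domain
consistent (DC) encodings. The basic question is what these properties cost. The
degree of the polynomial matters, since a linear encoding of a large system can be
used in practice and a cubic one usually cannot.

Ku\v{c}era and Savick\'y~\cite{KS20} showed that without auxiliary variables the
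cost is exponential already for PC representations of Horn formulas and URC
representations of q-Horn formulas. With auxiliary variables, they constructed a
cubic URC encoding of q-Horn formulas and asked whether the exponent can be
lowered. The main source of superlinear lower bounds for encodings is their
translation to monotone circuits~\cite{BKNW09}. Lifting
theorems~\cite{GGKS18,GKRS19} give strong monotone lower bounds for constraint
satisfaction, and over the boolean domain the polynomial and exponential cases are
classified in~\cite{CO23}. These tools do not identify the degree in the
polynomial cases. The translation has to unroll the cycles in unit propagation,
and the cited lifting theorems lose a constant factor in the exponent.

In this paper we find the degree for every finite constraint language with
equality, where each constraint has a selector variable. The degree is always an
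integer. It is the least $k$ for which local consistency on unions of $k$
constraint scopes does the required job, so no choice of auxiliary variables gives
a better exponent than a direct encoding of local consistency. With a theorem of
Kozik~\cite{K16}, this leaves the exponents $1,2$ for CC encodings and $1,2,3$ for
DC encodings.

We also consider the classes $\UC_k$ of Gwynne and Kullmann~\cite{GK12}, which are
defined by $k$ nested levels of unit propagation. They conjectured that
consecutive classes are separated superpolynomially even for
encodings~\cite{GK13}. We do not settle this conjecture. We prove a polynomial
separation of all the levels, and we find the exact exponent of the cost of
returning from level $k$ to a CC or DC encoding.

Our lower bounds use the sunflower method of Razborov~\cite{R85} and of Alon and
Boppana~\cite{AB87}. Their nearly cubic monotone bound for detecting a triangle is
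the closest predecessor of our answer to the question from~\cite{KS20}. As in the
fusion method~\cite{R89,K93}, the main argument looks at one clause at a time, so
cycles do no harm. To get the exact exponent, we combine it with a sparse lifting
of a fixed instance through butterfly networks.

Section~\ref{sec:basic} fixes the terminology and Section~\ref{sec:results} states
the results. Section~\ref{sec:upper} constructs the encodings and
Section~\ref{sec:lower} proves their optimality. Section~\ref{sec:examples} treats
specific languages, including Horn and q-Horn formulas, and
Section~\ref{sec:hierarchy} treats the classes $\UC_k$. Open questions are
collected in Section~\ref{sec:conclusion}.

\section{Basic Concepts}\label{sec:basic}

\subsection{Encodings and Their Propagation Strength}

A clause is a set of literals without a complementary pair, and so is a partial
assignment. A CNF formula is a set of clauses. Its \emph{size} $|\phi|$ is the
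number of its clauses and its \emph{length} is the number of occurrences of
literals. We write $\phi\vdash_1 l$ and $\phi\vdash_1\bot$ if unit propagation
derives the literal $l$ or a contradiction from $\phi$.

\begin{definition}
A CNF formula $\psi(\mathbf x,\mathbf y)$ is an \emph{encoding} of $f(\mathbf x)$
if $f\equiv\exists\mathbf y\,\psi$. The variables $\mathbf x$ are its
\emph{inputs}. Let $\alpha$ range over partial assignments of the inputs and $l$
over input literals.
\begin{itemize}
\item $\psi$ is a \emph{CC encoding} if $f\wedge\alpha\models\bot$ implies
$\psi\wedge\alpha\vdash_1\bot$.
\item $\psi$ is a \emph{DC encoding} if $f\wedge\alpha\models l$ implies
$\psi\wedge\alpha\vdash_1 l$ or $\psi\wedge\alpha\vdash_1\bot$.
\end{itemize}
A formula is \emph{URC} (\emph{PC}) if it has the first (second) property when all
its variables are regarded as inputs.
\end{definition}

Every DC or URC encoding is CC, and every PC encoding is DC. Our lower bounds
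therefore apply to URC and PC encodings as well. The set of all prime implicates
of a function is a PC formula.

For $k\ge2$, we write $\phi\vdash_k\bot$ if there are literals $l_1,\dots,l_s$
such that
\[
\phi\wedge l_1\wedge\dots\wedge l_{i-1}\wedge\neg l_i\vdash_{k-1}\bot
\quad(1\le i\le s)
\qquad\text{and}\qquad
\phi\wedge l_1\wedge\dots\wedge l_s\vdash_1\bot\,.
\]
A \emph{$k$-checker} is defined like a CC encoding with $\vdash_k$ in place of
$\vdash_1$. The class $\UC_k$ consists of the formulas that are $k$-checkers when
all their variables are inputs.

A formula is \emph{Horn} if each clause has at most one positive literal. It is
\emph{q-Horn}~\cite{BCH90} if its literals have weights
$\gamma(l)\in\{0,\frac12,1\}$ such that $\gamma(l)+\gamma(\neg l)=1$ and each
clause has total weight at most $1$. Horn formulas belong to $\UC_1$ and q-Horn
formulas belong to $\UC_2$, see~\cite{GK12}.

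\subsection{Constraint Languages}

Let $D$ be a finite set with $|D|\ge2$. A \emph{language} $\Gamma$ is a finite set
of relations on $D$ that contains equality. A \emph{constraint} applies a relation
from $\Gamma$ to a nonempty tuple of distinct variables, whose set is its
\emph{scope}. An \emph{instance} $I$ is a nonempty finite set of constraints. Its
set of variables $X$ is the union of the scopes.

The boolean function $f_I$ has an input $\val{x=a}$ for each $x\in X$ and
$a\in D$, and a \emph{selector} $z_c$ for each $c\in I$. It is true if every $x$
has exactly one value and these values satisfy every constraint whose selector is
true. A partial assignment of the inputs thus switches on some constraints and
restricts each variable to a \emph{list} of values. This is the situation of a
solver when the constraints occur inside a larger formula. We denote by
$\cc_\Gamma(m)$ and $\dc_\Gamma(m)$ the maximum, over instances with at most $m$
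constraints, of the minimum size of a CC and a DC encoding of $f_I$.

Each input literal $e$ describes a set $\sem e\subseteq D^X$. For $\val{x=a}$ it
is the set of assignments $u$ with $u(x)=a$, for $z_c$ it is the set of
assignments satisfying $c$, and $\sem{\neg e}$ is the complement of $\sem e$. An
input literal is \emph{basic} if it is not a negated selector. For a set $\alpha$
of basic literals, $f_I\wedge\alpha$ is satisfiable if and only if
$\bigcap_{e\in\alpha}\sem e\ne\emptyset$. Changing a selector to false preserves
the models of $f_I$.

\subsection{Local Consistency}

\begin{definition}
Let $\cU$ be a family of subsets of $X$ that contains all scopes and is closed
under taking subsets. A \emph{$\cU$-strategy} $A$ consists of nonempty sets
$A_U\subseteq D^U$, $U\in\cU$, such that $A_W=\{a|_W : a\in A_U\}$ whenever
$W\subseteq U$. A \emph{$k$-strategy} is a $\cU_k$-strategy, where $\cU_k$
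consists of the sets covered by at most $k$ scopes.

A set $R\subseteq D^X$ is \emph{valid} if, for some $U\in\cU$, it contains every
$u$ with $u|_U\in A_U$. An input literal $e$ is valid if $\sem e$ is, and a
constraint is valid if its selector is. The set of valid basic literals is denoted
by $\alpha_A$.
\end{definition}

The family $\cU_k$ comes from the cover game of Chen and Dalmau~\cite{CD05}.

\begin{lemma}\label{lem:valid}
Any two valid sets intersect. If $R$ is valid and depends only on the variables in
$W\in\cU$, then $R$ contains every $u$ with $u|_W\in A_W$.
\end{lemma}

\begin{proof}
Let $U$ witness the validity of $R$ and let $b\in A_W$ for some $W\in\cU$. Some
$a\in A_U$ agrees with $b$ on $U\cap W$, so $b$ has an extension in $R$. Both
statements follow.
\end{proof}

All notions of width below allow lists, so they are the usual
notions~\cite{FV98} for $\Gamma$ extended by all unary relations. Nonempty lists
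$L_x\subseteq D$ are \emph{arc consistent} if, for each constraint and each $x$ in
its scope, each value in $L_x$ extends to a satisfying tuple within the lists. The
language has \emph{width one} if every instance with arc consistent lists has a
solution within them. It has \emph{bounded width} if, for some $j$ at least the
maximum arity, the same conclusion holds whenever the constraints and the lists
are valid in a strategy on all sets of at most $j$ variables. We use the following
theorem on singleton arc consistency.

\begin{theorem}[Kozik~\cite{K16}]\label{thm:kozik}
Let $\Gamma$ have bounded width and consider an instance with nonempty lists.
Assume that for every $x$ and $a\in L_x$ there are arc consistent sublists in
which the list of $x$ is $\{a\}$. Then there is a solution within the lists.
\end{theorem}

\section{Results}\label{sec:results}

\subsection{A Classification of Constraint Languages}

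\begin{theorem}\label{thm:trichotomy}
Let $\Gamma$ be a language.
\begin{enumerate}
\item If $\Gamma$ has width one, then $\cc_\Gamma(m)=\Theta(m)$, and the upper
bound is attained by URC formulas without auxiliary variables.
\item If $\Gamma$ has bounded width but not width one, then
$m^{2-o(1)}\le\cc_\Gamma(m)\le O(m^2)$.
\item Otherwise, $\cc_\Gamma(m)=m^{\omega(1)}$.
\end{enumerate}
\end{theorem}

In particular, auxiliary variables can achieve size $O(m^{2-\eps})$ only for those
languages where linear size is possible without them. The main new part is the
lower bound in (b). For boolean languages, exponential bounds in case (c) follow
from~\cite{GKRS19,CO23}.

We derive Theorem~\ref{thm:trichotomy} from a characterization which also covers
DC encodings.

\begin{definition}
For $k\ge1$, consider the following conditions on $\Gamma$, in which $I$ is an
arbitrary instance and $A$ is an arbitrary $k$-strategy for $I$.
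\begin{description}
\item[$(C_k)$] $f_I\wedge\alpha_A$ is satisfiable.
\item[$(D_k)$] $f_I\wedge\alpha_A\wedge y$ is satisfiable for every input variable
$y$ such that $\neg y$ is not valid.
\end{description}
Let $\kappa$ and $\delta$ be the least $k$ satisfying $(C_k)$ and $(D_k)$,
respectively, or $\infty$ if there is none.
\end{definition}

\begin{theorem}\label{thm:exponents}
For every language, $(\kappa,\delta)$ is one of $(1,1)$, $(1,2)$, $(2,2)$,
$(2,3)$, $(\infty,\infty)$. Each of the four finite pairs occurs, and for them
\[
m^{\kappa-o(1)}\le\cc_\Gamma(m)\le O(m^\kappa)\,,\qquad
m^{\delta-o(1)}\le\dc_\Gamma(m)\le O(m^\delta)\,.
\]
In the last case both functions are $m^{\omega(1)}$. If $\delta=1$, then
$\dc_\Gamma(m)=\Theta(m)$, and the upper bound is attained by PC formulas without
auxiliary variables.
\end{theorem}

\subsection{Horn and q-Horn Formulas}

Both classes are closed under adding selectors, so here the bounds concern
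ordinary formulas.

\begin{theorem}\label{thm:horn}
Horn formulas of length $m$ have DC encodings of size $O(m^2)$. The q-Horn
formulas of length $m$ have CC encodings of size $O(m^2)$ and DC encodings of size
$O(m^3)$. None of the three exponents can be decreased.
\end{theorem}

A q-Horn formula $\phi$ with $n$ variables of weight $\frac12$ has a URC encoding
of size $O(|\phi|+n^3)$ by~\cite{KS20}. Question~3 in the arXiv version of that
paper asks for size $O(|\phi|+n^c)$ with $c<3$. The answer is negative.

\begin{theorem}\label{thm:dense}
For every $n$, there is a q-Horn formula of length $O(n^2)$ with $3n$ variables of
weight $\frac12$ such that each of its CC encodings, and hence each of its URC
encodings, has size at least $n^3/(\log n)^{O(1)}$.
\end{theorem}

\subsection{Generalized Unit Propagation}

\begin{theorem}\label{thm:hierarchy}
Let $k\ge j\ge1$ and $\eps>0$.
\begin{enumerate}
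\item Every formula in $\UC_k$ of length $m$ has a CC encoding of length $O(m^k)$
and a DC encoding of length $O(m^{k+1})$.
\item For infinitely many $m$, there is a formula in $\UC_k$ of length $m$ all of
whose $j$-checkers have length at least $m^{k/j-\eps}$.
\item For infinitely many $m$, there is a formula in $\UC_k$ of length $m$ all of
whose DC encodings have length at least $m^{k+1-\eps}$.
\end{enumerate}
\end{theorem}

Polynomial translations as in (a) are known~\cite{B12,GK14}. It was expected
in~\cite{GK14} that their degree has to grow with $k$, and (b) and (c) give the
exact degree. Part (b) also shows that encoding a formula from $\UC_{j+1}$ by a
formula from $\UC_j$ may need length $m^{1+1/j-\eps}$, whatever auxiliary
variables are used.

\section{Encodings from Local Consistency}\label{sec:upper}

The encoding $\psi_k(I)$ has an auxiliary variable $r_{U,a}$, read as ``$a$ is
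refuted'', for each $U\in\cU_k$ and $a\in D^U$. Its clauses are listed in
Table~\ref{tab:enc}. There are $O(m^k)$ of them.

\begin{table}[ht]
\centering
\begin{tabular}{cll}
\toprule
group & clauses & condition\\
\midrule
(e1) & $\bigvee_a\val{x=a}$, \ $\neg\val{x=a}\vee\neg\val{x=b}$ & $x\in X$, $a\ne b$\\
(e2) & $r_{\{x\},a}\leftrightarrow\neg\val{x=a}$ & $x\in X$, $a\in D$\\
(e3) & $r_{W,b}\to r_{U,a}$ & $W\subsetneq U$, $a|_W=b$\\
(e4) & $\bigl(\bigwedge_{a|_W=b}r_{U,a}\bigr)\to r_{W,b}$ & $W\subsetneq U$, $b\in D^W$\\
(e5) & $z_c\to r_{S,a}$ & $c$ has scope $S$, $a$ violates $c$\\
(e6) & $\bigl(\bigwedge_{a\text{ satisfies }c}r_{S,a}\bigr)\to\neg z_c$ & $c$ has scope $S$\\
\bottomrule
\end{tabular}
\caption{The clauses of $\psi_k(I)$.}\label{tab:enc}
\end{table}

Note that $(D_k)$ implies $(C_k)$, as we can take $y=\val{x=a}$ with
$a\in A_{\{x\}}$.

\begin{lemma}\label{lem:upper}
The formula $\psi_k(I)$ is an encoding of $f_I$. It is CC if $(C_k)$ holds and DC
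if $(D_k)$ holds.
\end{lemma}

\begin{proof}
A model of $f_I$ with values $u$ extends to a model of $\psi_k(I)$ by making
$r_{U,a}$ true exactly when $a\ne u|_U$. Conversely, a model of $\psi_k(I)$
defines an assignment $u$ by (e1). By (e2) and (e3), $r_{S,a}$ is true for all
$a\ne u|_S$, so (e6) switches off every constraint violated by $u$.

Assume that unit propagation from an input assignment ends without a contradiction
with the set of literals $\beta$. Let $A_U=\{a : r_{U,a}\notin\beta\}$. Groups
(e3) and (e4) give the projection property. The sets $A_{\{x\}}$ are nonempty by
(e1) and (e2), hence so are $A_\emptyset$ and all $A_U$. Thus $A$ is a
$k$-strategy. By (e1), (e2), and (e5), the basic literals in $\beta$ are valid.
Under $(C_k)$, some model of $f_I$ satisfies them. After switching off the
selectors not in $\beta$, it satisfies all input literals in $\beta$.

Now assume $(D_k)$ and let $l\notin\beta$ be an input literal. We need such a
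model that also satisfies $\neg l$. If $l=z_c$, the model just found will do. If
$l=\neg y$, then $l$ is not valid by (e2), (e6), and Lemma~\ref{lem:valid}, so
$(D_k)$ applies. If $l=\val{x=a}$, then by (e1) some $\neg\val{x=b}$ with $b\ne a$
is not in $\beta$, and we use the previous case.
\end{proof}

\begin{lemma}\label{lem:linear}
Condition $(C_1)$ holds if and only if $\Gamma$ has width one. In this case, $f_I$
has a URC formula of size $O(m)$, which is PC if $(D_1)$ holds.
\end{lemma}

\begin{proof}
In a $1$-strategy, the lists $A_{\{x\}}$ are arc consistent for the valid
constraints, so width one implies $(C_1)$.

Conversely, consider lists that are arc consistent for some set of \emph{active}
constraints of $I$. Form $I'$ by moving each constraint to fresh copies of its
variables and joining the copies to the originals by equalities. Copies inherit
the lists. On each scope of $I'$, take all tuples within the lists, keeping only
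the satisfying ones for the new equalities and the active constraints. Two scopes
of $I'$ share at most one variable, and the projection to each variable is its
list. These sets and their projections therefore form a $1$-strategy. Under
$(C_1)$, the active constraints have a solution within the lists, so $\Gamma$ has
width one.

Let $\chi$ consist of all prime implicates of the functions $f_{\{c\}}$, $c\in I$.
It represents $f_I$ and has size $O(m)$. Let $\beta$ be closed under unit
propagation in $\chi$ without a contradiction. Put
$L_x=\{a:\neg\val{x=a}\notin\beta\}$ and call $c$ active if $z_c\in\beta$. The
prime implicates of $f_{\{c\}}$ form a PC formula. Hence the lists are arc
consistent for the active constraints, and every $c$ with $\neg z_c\notin\beta$
has a satisfying tuple within the lists. In the strategy above, the basic literals
of $\beta$ are thus valid and the negative literals outside $\beta$ are not. We
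conclude as in the proof of Lemma~\ref{lem:upper}.
\end{proof}

\begin{lemma}\label{lem:values}
If $\Gamma$ has bounded width, then $\kappa\le2$, and otherwise $\kappa=\infty$.
Moreover, $\kappa\le\delta\le\kappa+1$.
\end{lemma}

\begin{proof}
If $r$ is the maximum arity, then $(C_k)$ implies bounded width with $j=kr$. Let
$\Gamma$ have bounded width and let $A$ be a $2$-strategy. For $a\in A_{\{x\}}$,
put
\[
L_{x'}=\{b(x') : b\in A_{\{x,x'\}},\ b(x)=a\}\,.
\]
If $S\ni x'$ is the scope of a valid constraint, then each such $b$ extends to a
member of $A_{S\cup\{x\}}$. These lists are therefore arc consistent for the valid
constraints. Theorem~\ref{thm:kozik}, applied to the lists $A_{\{x\}}$,
gives $(C_2)$.

It remains to show that $(C_k)$ implies $(D_{k+1})$. Let $A$ be a
$(k+1)$-strategy in which $\neg y$ is not valid. The set $\sem y$ depends only on
some scope $S$, and some $b\in A_S$ satisfies it. The sets
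$B_U=\{a|_U : a\in A_{U\cup S},\ a|_S=b\}$ form a $k$-strategy with
$B_U\subseteq A_U$ and $B_S=\{b\}$. By Lemma~\ref{lem:valid},
$\alpha_A\cup\{y\}\subseteq\alpha_B$, and $(C_k)$ applies.
\end{proof}

\section{Lower Bound on the Size of an Encoding}\label{sec:lower}

We start from a fixed instance $H$ on which local consistency fails and build a
sparse instance with many copies of $H$. On some copy, a small encoding achieves
no more than local consistency. We use the sunflower lemma~\cite{ER60} in the
following form. For fixed $v$, a family of sets of size at most $v$ either has
$O(r^v)$ members, or contains $r$ sets whose pairwise intersections all equal one
set, called the core.

\subsection{Small Encodings Are Local}

An \emph{embedding} $h$ of $H$ into $I$ is an injective map of variables that
takes constraints to constraints. It also maps the input literals of $f_H$ to
those of $f_I$.

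\begin{lemma}\label{lem:local}
Let $A$ be a $\cU$-strategy for an instance $H$ with the set of variables $V$.
There is a constant $K$ with the following property. Let $I$ have $m$ constraints
and let $h$ be a random embedding of $H$ into $I$ such that
\begin{equation}\label{eq:spread}
\Pr[h|_U=g]\le p\qquad\text{for every $U\subseteq V$ with $U\notin\cU$ and every map $g$.}
\end{equation}
Let $\psi$ be an encoding of $f_I$ of size $N$, where $KNp\log^K(N+m)<1$. Then
there is an embedding $h$ such that $\psi\wedge h(\alpha_A)\not\vdash_1\bot$, and
$\psi\wedge h(\alpha_A)\vdash_1 h(e)$ holds only for valid input literals $e$.
\end{lemma}

\begin{proof}
Let $v=|V|$ and let $X$ be the set of variables of $I$. Call a quantity
\emph{small} if it is bounded by a polynomial in $\log(N+m)$ that depends only on
$v$ and $\Gamma$.

\emph{Step 1: relevant variables.}
Start with the set $Y$ of inputs. While some clause has exactly one variable
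outside $Y$, add this variable to $Y$. In the end $|Y|\le N+O(m)$. Unit
propagation from input literals assigns only variables in $Y$ and uses only
clauses on $Y$. From now on we consider only these clauses and literals.

\emph{Step 2: forcing.}
For each $u\in D^X$, fix a model $s(u)$ of $\psi$ in which an input literal $e$ is
true exactly when $u\in\sem e$. A \emph{term} is a partial map $\tau$ from $X$ to
$D$ defined on at most $v$ variables. The set $[\tau]$ of its extensions in $D^X$
has uniform measure at least $|D|^{-v}$. Let $P$ be the number of pairs $(l,\tau)$
of a literal and a term, and let $\eta=|D|^{-v}/P$. Then $\log(1/\eta)$ is small.

Start with $\Omega=D^X$. While one of the sets
\begin{equation}\label{eq:clean}
\{u\in\Omega\cap[\tau] : l\text{ is false in }s(u)\}
\end{equation}
is nonempty and has measure less than $\eta$, remove it from $\Omega$. Each pair
is used at most once, so the final $\Omega$ intersects every $[\tau]$. We say that
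$\tau$ \emph{forces} $l$ if the set~\eqref{eq:clean} is empty for the final
$\Omega$. Otherwise this set has measure at least $\eta$. Forcing is preserved
when a term is extended.

\emph{Step 3: each literal has a small number of minimal forcing terms.}
Choose a small $r\ge2$ with $(1-|D|^{-v})^r<\eta$. Assume that the domains of the
minimal terms forcing $l$ contain a sunflower of $r|D|^v$ sets. Then $r$ of these
terms, with distinct domains, have the same restriction $\tau_0$ to the core. For
a random $u\in[\tau_0]$, the events that $u$ extends these terms are independent
and have probability at least $|D|^{-v}$ each. No member of the
set~\eqref{eq:clean} for $(l,\tau_0)$ satisfies any of them. This set thus has
measure less than $\eta$, so $\tau_0$ forces $l$, contrary to minimality. By the
sunflower lemma, each literal has at most $B$ minimal forcing terms, where $B$ is
small. Let $S_l$ be the union of their domains.

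\emph{Step 4: long clauses.}
We claim that every set $Q$ of literals has a small subset $Q^*$ such that every
term forcing all of $Q^*$ forces all of $Q$. Build a tree of terms whose root is
the empty term. If a node $\tau$ does not force all of $Q$, choose $l\in Q$ that it
does not force and put $l$ into $Q^*$. The children of $\tau$ are those unions of
$\tau$ with a minimal term forcing $l$ that are again terms. A child properly
extends its parent, so the tree has at most $1+B+\dots+B^v$ nodes. If $\sigma$
forces all of $Q^*$, we can descend from the root through subterms of $\sigma$
until we reach a node that forces all of $Q$. This proves the claim.

For a clause $C$, let $Q$ be the set of negations of its literals and put
\[
Q_C=Q^*\cup\bigcup_{l\in Q^*}(Q\setminus\{l\})^*\,,\qquad
S_C=\bigcup_{l\in Q_C}S_l\,.
\]
The set $S_C$ is small. For $l\in C$, the set $Q_C\setminus\{\neg l\}$ contains
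$Q^*$ or $(Q\setminus\{\neg l\})^*$. Since every $s(u)$ satisfies $C$, we get that
\begin{equation}\label{eq:rule}
\text{every term forcing all of $Q_C\setminus\{\neg l\}$ forces $l$.}
\end{equation}

\emph{Step 5: the embedding.}
There are $(|S_C|+1)^v$ partial maps from $V$ to $S_C$. By~\eqref{eq:spread}, the
probability that $h^{-1}(S_C)\notin\cU$ is at most $(|S_C|+1)^vp$. For a
sufficiently large $K$, the union bound gives an embedding $h$ with
$h^{-1}(S_C)\in\cU$ for all clauses $C$. For a literal $l$, let
\[
R_l=\{a\in D^V : \text{the term }a\circ h^{-1}\text{ forces }l\}\,.
\]
This set depends only on $h^{-1}(S_l)$. Since $\Omega$ intersects every $[\tau]$,
we have $R_l\cap R_{\neg l}=\emptyset$, and $R_{h(e)}=\sem e$ for every input
literal $e$ of $f_H$.

Let $\beta$ consist of the literals $l$ for which $R_l$ is valid. It is a partial
assignment by Lemma~\ref{lem:valid}, and it contains $h(e)$ exactly when $e$ is
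valid. It suffices to show that $\beta$ is closed under the unit rule, since it
then also falsifies no clause. Let $l\in C$ and assume that the negations of the
other literals of $C$ are in $\beta$. Put $W=h^{-1}(S_C)$. The sets $R_{l'}$ with
$l'\in Q_C\setminus\{\neg l\}$ are valid and depend only on $W$. By
Lemma~\ref{lem:valid}, they contain every $a$ with $a|_W\in A_W$.
By~\eqref{eq:rule}, so does $R_l$. Hence $l\in\beta$.
\end{proof}

\subsection{A Sparse Instance with Many Embeddings}

\begin{proposition}\label{prop:lift}
Assume that an instance $H$ and a $k$-strategy $A$ violate $(C_k)$, respectively
$(D_k)$. For every fixed $t\ge1$ and every $q\ge2$, there is an instance $I$ with
$\Theta(q^{t+1})$ constraints such that every CC, respectively DC, encoding of
$f_I$ has size at least $q^{t(k+1)}/(\log q)^{O(1)}$.
\end{proposition}

\begin{proof}
We first subdivide $H$. For a constraint $c$ on variables $x_1,\dots,x_r$,
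introduce new variables $x_{c,i,d}$ for $1\le i\le r$ and $0\le d<t$, and let
$x_{c,i,t}$ denote $x_i$. Move $c$ to the variables $x_{c,1,0},\dots,x_{c,r,0}$ and
add the equalities $x_{c,i,d-1}=x_{c,i,d}$ for $1\le d\le t$. Call the result
$H'$, and define $\pi(x_{c,i,d})=x_i$ for $0\le d\le t$. Let
\[
\cU=\{U:\pi(U)\text{ is covered by at most $k$ scopes of }H\}\,,\qquad
A'_U=\{a\circ\pi|_U : a\in A_{\pi(U)}\}\,.
\]
Then $A'$ is a $\cU$-strategy for $H'$. The new equalities are valid in it, and
each input literal of $f_H$ is valid in $A'$ if and only if it is valid in $A$.
Hence $f_{H'}\wedge\alpha_{A'}$ is unsatisfiable, respectively implies a literal
$\neg y$ that is not valid.

The variables of $I$ are the pairs $(x,g)$, where $x$ is a variable of $H'$ and
$g\in\{1,\dots,q\}^t$. For each moved constraint $c$ and each $g$, the instance
contains a copy of $c$ on the variables $(x_{c,i,0},g)$. It also contains the
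equalities
\[
(x_{c,i,d-1},g)=(x_{c,i,d},g')\qquad
\text{for all $g,g'$ that agree outside position $d$.}
\]
These are $\Theta(q^{t+1})$ constraints.

Choose independent uniformly random words $g_c,g_x\in\{1,\dots,q\}^t$, one for
each constraint $c$ and each variable $x$ of $H$. Let
$h(x_{c,i,d})=(x_{c,i,d},g)$, where $g$ takes its first $d$ digits from $g_{x_i}$
and the others from $g_c$. This is an embedding of $H'$ into $I$.

Let $U\notin\cU$ and fix a position $d$. Each variable in $U$ takes its $d$-th
digit from one of the random words. The variables using the same word are mapped
by $\pi$ into one scope of $H$, so at least $k+1$ different words are used. This
holds for each of the $t$ positions. Prescribing $h|_U$ thus prescribes at least
$t(k+1)$ independent digits, and~\eqref{eq:spread} holds with $p=q^{-t(k+1)}$.

For every embedding $h$, a CC encoding derives $\bot$ from $h(\alpha_{A'})$,
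respectively a DC encoding derives $\bot$ or $h(\neg y)$. The bound follows from
Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:trichotomy} and~\ref{thm:exponents}]
The upper bounds and the possible values of $\kappa$ and $\delta$ are given by
Lemmas~\ref{lem:upper}, \ref{lem:linear}, and~\ref{lem:values}. If $(C_k)$ fails,
Proposition~\ref{prop:lift} with $q=\Theta(m^{1/(t+1)})$ gives
$\cc_\Gamma(m)\ge m^{(k+1)t/(t+1)-o(1)}$ for every $t$, and hence
$\cc_\Gamma(m)\ge m^{k+1-o(1)}$. We use this with $k=\kappa-1$ if
$1<\kappa<\infty$, and with every $k$ if $\kappa=\infty$. The argument for
$\delta$ is the same.

For the bound $\Omega(m)$, take a CC encoding of $m$ equalities with disjoint
scopes and simplify it by unit propagation. This assigns no input. For each
variable $x$ and $a\ne b$, the assignment $\{\val{x=a},\val{x=b}\}$ must make some
clause unit or empty. Such a clause has at most three literals, so it serves at
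most three variables $x$.

Languages realizing the four finite pairs are given in the next section.
\end{proof}

\section{Specific Languages and Formulas}\label{sec:examples}

We use three instances with boolean variables. Indices are taken modulo $3$.
\begin{align*}
H_1&:\quad x_1=x_2,\quad x_1=x_3,\quad \neg x_2\vee\neg x_3\,,\\
H_2&:\quad x_i\ne x_{i+1}\qquad(i=1,2,3)\,,\\
H_3&:\quad w\to w_i,\quad w_i\to(x_i\ne x_{i+1})\qquad(i=1,2,3)\,.
\end{align*}

\begin{lemma}\label{lem:patterns}
With suitable strategies, $H_1$ violates $(D_1)$, $H_2$ violates $(C_1)$, and
$H_3$ violates $(D_2)$.
\end{lemma}

\begin{proof}
For $H_1$ and $H_2$, take all satisfying pairs on each scope. Every projection to
a variable is $\{0,1\}$, so this defines a $1$-strategy. No solution of $H_1$ has
$x_1=1$, and $H_2$ has no solution.

In $H_3$, a set $U\in\cU_2$ containing $w$ is a subset of some
$\{w,w_i,w_j,x_j,x_{j+1}\}$. Call an assignment of such a set \emph{extra} if it
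gives the value $1$ to $w$ and to all $w_i\in U$ and gives distinct values to the
variables $x_i\in U$. Let $A_U$ consist of the restrictions of solutions and, if
$w\in U$, of the extra assignments. For $w\in W\subseteq U$, the extra assignments
of $U$ project exactly onto those of $W$. If $w\notin W$, their restrictions extend
to solutions: set $w=0$ and switch on only the disequalities $i$ and $j$. Thus $A$
is a $2$-strategy. All constraints are valid and $\neg\val{w=1}$ is not, while
every solution has $w=0$.
\end{proof}

The four finite pairs $(\kappa,\delta)$ are realized as follows.
\begin{itemize}
\item The language $\{=\}$ gives $(1,1)$. In a $1$-strategy, variables connected by
valid equalities have the same list, and different components can be assigned
independently.
\item The language $\{=,\ \neg x\vee\neg x'\}$ gives $(1,2)$. The least values of
arc consistent lists form a solution, and $H_1$ violates $(D_1)$.
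\item The boolean language $\{=,\ne\}$ gives $(2,2)$. Here $H_2$ violates $(C_1)$.
In a $2$-strategy, induction along a walk of valid constraints from $x$ to $x'$
shows that every member of $A_{\{x,x'\}}$ has the parity prescribed by the walk.
Hence each value in $A_{\{x\}}$ extends uniquely to a solution of the component of
$x$ within the lists, and each member of $A_S$ for a scope $S$ extends to a
solution. This is $(D_2)$.
\item Let $D=\{0,1,2,3\}$. Take equality and the two relations of $H_3$, with the
variables $w,w_i$ ranging over $\{0,1\}$ and the variables $x_i$ over $\{2,3\}$.
This gives $(2,3)$. Indeed, $H_3$ violates $(D_2)$. Given a $2$-strategy, assign
the least value to each variable whose list meets $\{0,1\}$. What remains are
valid equalities and disequalities on $\{2,3\}$, which are solved as above. This
is $(C_2)$.
\end{itemize}

For a boolean instance $I$, let $\phi_I$ be the CNF formula obtained by writing
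each constraint $c$ as clauses on the variables of $I$ and adding $\neg z_c$ to
them. A CC or DC encoding of $\phi_I$ yields one of $f_I$ if we read $x$ as
$\val{x=1}$ and add the two clauses $\val{x=0}\leftrightarrow\neg x$ for each $x$.
Superlinear lower bounds for $f_I$ therefore hold for $\phi_I$.

\begin{proof}[Proof of Theorem~\ref{thm:horn}]
The upper bounds are the cases $k=1,2$ of Theorem~\ref{thm:hierarchy}(a). For the
lower bounds, apply Proposition~\ref{prop:lift} with a large $t$ to $H_1$, $H_2$,
and $H_3$. For $H_1$, the formula $\phi_I$ is Horn. For $H_2$ and $H_3$, give
weight $\frac12$ to the variables arising from $x_1,x_2,x_3$ and weight $1$ to all
other variables, including the selectors. Equalities join variables of equal
weight, and every clause has weight $1$. Hence $\phi_I$ is q-Horn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $I$ have three groups of $n$ boolean variables and a disequality between every
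two variables from different groups. Then $\phi_I$ is q-Horn with weight $\frac12$
on these variables and weight $1$ on the selectors. Embed $H_2$ by choosing $x_i$
uniformly and independently from the $i$-th group. The only set outside $\cU_1$ is
$\{x_1,x_2,x_3\}$, so Lemma~\ref{lem:local} applies with $p=n^{-3}$.
\end{proof}

\section{The Cost of Nested Unit Propagation}\label{sec:hierarchy}

\subsection{Simulation by Rules}

A \emph{rule} derives an atom from a set of input literals and atoms.

\begin{lemma}\label{lem:sim}
Let $j\ge1$ be fixed and let $\psi$ be an encoding of length $L$ without the empty
clause. There are rules of total length $O(L^j)$ that derive a goal atom from an
input assignment $\alpha$ whenever $\psi\wedge\alpha\vdash_j\bot$, and only if
$\psi\wedge\alpha$ is unsatisfiable.
\end{lemma}

\begin{proof}
For each set $T$ of at most $j-1$ literals on the variables of $\psi$, use atoms
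$[T,l]$ and $[T,\bot]$. The goal is $[\emptyset,\bot]$. Take all rules of the
following forms whose atoms exist, where $C\in\psi$:
\begin{gather*}
l\to[T,l]\ \ (l\text{ an input literal})\,,\qquad
[T,l]\ \ (l\in T)\,,\qquad
[T,l]\to[T\cup\{e\},l]\,,\\
\bigwedge_{e\in C\setminus\{l\}}[T,\neg e]\to[T,l]\ \ (l\in C)\,,\\
[T,l]\wedge[T,\neg l]\to[T,\bot]\,,\qquad
[T\cup\{\neg l\},\bot]\to[T,l]\,.
\end{gather*}
With additional atoms for the prefixes and suffixes of the conjunction over $C$,
the rules for given $T$ and $C$ have length $O(|C|)$. The total length is
$O(L^j)$.

A model $s$ of $\psi$ satisfies all rules and falsifies the goal if $[T,\bot]$ is
read as ``$s$ violates $T$'' and $[T,l]$ as ``$s$ violates $T$ or satisfies $l$''.
This proves soundness. Completeness is the case $i=j$ of the following statement.
If $|T|\le j-i$, the atoms $[T,l]$ are derived for all $l\in\beta$, and
$\psi\wedge\beta\vdash_i\bot$, then $[T,\bot]$ is derived. For $i=1$, the rules
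copy unit propagation. For $i>1$, we derive the atoms $[T,l_1],\dots,[T,l_s]$ for
the literals from the definition of $\vdash_i$ in turn, applying induction to
$T\cup\{\neg l_1\},\dots,T\cup\{\neg l_s\}$, and finish by the case $i=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}(a)]
We may assume that the formula is satisfiable. Write the rules for $j=k$ as
clauses and add the negation of the goal. This is a CC encoding. For a DC
encoding, use $j=k+1$ and also add the clauses $[\emptyset,l]\to l$. If $l$ is
implied, then $[\{\neg l\},\bot]$ is derived by the statement above with $i=k$, and
hence so is $l$.
\end{proof}

\subsection{The Separating Formulas}

Fix $t\ge\max(k,2)$ and let $q$ be a large prime. Let $\mathcal P$ be the set of
polynomials of degree less than $t$ over $\mathbb F_q$. The formula $\phi_k$
consists of the clauses
\[
\bigvee_{p\in\mathcal P}s_{i,p}\,,\qquad
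\neg s_{i,p}\vee y_{i,a,p(a)}\,,\qquad
\neg z_{a,b_1,\dots,b_k}\vee\neg y_{1,a,b_1}\vee\dots\vee\neg y_{k,a,b_k}
\]
for $1\le i\le k$, $p\in\mathcal P$, and $a,b_1,\dots,b_k\in\mathbb F_q$. Its
length is $\Theta(q^{t+1})$. We call the clauses of the first kind
\emph{positive}.

\begin{lemma}\label{lem:in-uc}
Let $\phi$ be $\phi_k$, possibly with some positive clauses removed. Let $j\ge1$
and let $\alpha$ satisfy all but at most $j$ positive clauses of $\phi$. If
$\phi\wedge\alpha$ is unsatisfiable, then $\phi\wedge\alpha\vdash_j\bot$.
\end{lemma}

\begin{proof}
Let $j=1$ and assume that unit propagation ends with $\beta$ without a
contradiction. If a positive clause is not satisfied by $\beta$, choose an
unassigned $s_{i,p}$ in it. None of the variables $y_{i,a,p(a)}$ is false in
$\beta$, and we set them and $s_{i,p}$ to true. Set all other unassigned variables
to false. The clauses of the first two kinds are satisfied. A clause of the third
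kind contains at most one newly true variable. If it were violated, it would be
unit or empty under $\beta$. We have thus found a model.

For $j>1$, take a positive clause not satisfied by $\alpha$, or use the case $j=1$
if there is none. By induction, assuming any of its unassigned variables leads to
a contradiction by $\vdash_{j-1}$. Setting them to false one by one falsifies the
clause.
\end{proof}

Let $Z$ be the set of the variables $z_{a,b_1,\dots,b_k}$. For
$\mathbf p\in\mathcal P^k$, let
\[
E_{\mathbf p}=\{z_{a,p_1(a),\dots,p_k(a)} : a\in\mathbb F_q\}\,.
\]
For $\alpha\subseteq Z$, the formula $\phi_k\wedge\alpha$ is unsatisfiable exactly
when $\alpha$ intersects every $E_{\mathbf p}$. This condition is the dual of a
variant of Andreev's function~\cite{A85}. Any $t$ elements of $E_{\mathbf p}$
determine $\mathbf p$.

\begin{lemma}\label{lem:dual}
If $N$ rules derive the goal from $\alpha\subseteq Z$ exactly when $\alpha$
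intersects every $E_{\mathbf p}$, then $N\ge q^{tk}/(\log q)^{O(1)}$.
\end{lemma}

\begin{proof}
Assume $N\le q^{tk}$. Rewrite the rules as a circuit with inputs $Z$ and $M=O(N)$
gates, possibly with cycles. Each gate is a conjunction of any number of nodes or
a disjunction of two nodes. Premises that are neither in $Z$ nor conclusions of a
rule are replaced by a single gate $g=g\vee g$. All gates are $0$ at time $0$ and
are then updated in parallel. The value $g^i(\alpha)$ of a node $g$ at time $i$ is
nondecreasing in $i$ and is final at time $M$.

Call $S\subseteq Z$ \emph{short} if $|S|<t$. Let $P=q^{O(1)}$ be the number of
triples $(g,i,S)$ with $i\le M$ and $S$ short, and let $\eta=2^{-t}/P$. Start with
the family $\Omega$ of all $\alpha$ that intersect every $E_{\mathbf p}$. Its
uniform measure is at least $1-q^{tk}2^{-q}$. While some family
\[
\{\alpha\in\Omega : \alpha\cap S=\emptyset,\ g^i(\alpha)=1\}
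\]
is nonempty and has measure less than $\eta$, remove it. We say that $S$
\emph{blocks} $(g,i)$ if this family is empty in the end. The removed measure is
less than $2^{-t}$, so for large $q$ every short set is disjoint from some
$\alpha\in\Omega$. Hence no short set blocks the goal at time $M$.

If $r$ blocking sets form a sunflower and $(1-2^{-t})^r<\eta$, then its core is
blocking too, as in Step~3 of Lemma~\ref{lem:local}. Thus $(g,i)$ has at most
$B=(\log q)^{O(1)}$ minimal blocking sets. Let $\mathcal B_g$ be the union of these
families over all times $i$. We claim that $|\mathcal B_g|\le B+B^2+\dots+B^t$. A
set that first becomes minimal at time $i\ge1$ also blocks $(g,i-1)$. It therefore
has a proper subset which is a minimal blocking set at time $i-1$ and does not
block at time $i$. Make this subset its parent. All children of a set appear at the
time when that set stops blocking, so there are at most $B$ of them. There are at
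most $B$ roots and the depth is less than $t$, which proves the claim.

Call $\mathbf p$ \emph{special} if there are a disjunction $g_1\vee g_2$ and sets
$S_1\in\mathcal B_{g_1}$, $S_2\in\mathcal B_{g_2}$ such that
$S_1\cup S_2\subseteq E_{\mathbf p}$ and $|S_1\cup S_2|\ge t$. The union determines
$\mathbf p$, so at most $M(\log q)^{O(1)}$ tuples are special. It remains to show
that all $q^{tk}$ tuples are special.

Assume that $\mathbf p$ is not, and let $\alpha=Z\setminus E_{\mathbf p}$. We show
by induction on $i$ that if $g^i(\alpha)=0$, then a short subset of
$E_{\mathbf p}$ blocks $(g,i)$. An input $z\in E_{\mathbf p}$ is blocked by
$\{z\}$, and a gate at time $0$ is blocked by $\emptyset$. A conjunction inherits
a blocking set from an argument that was $0$ at the previous time. For a
disjunction, take the union of minimal blocking subsets of $E_{\mathbf p}$ for its
two arguments at the previous time. This union is short because $\mathbf p$ is not
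special. Since $\alpha$ does not derive the goal, a short set blocks the goal at
time $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}(b) and (c)]
By Lemma~\ref{lem:in-uc}, $\phi_k\in\UC_k$. If it has a $j$-checker of length $L$,
then Lemmas~\ref{lem:sim} and~\ref{lem:dual} give
$L^j\ge q^{tk}/(\log q)^{O(1)}$. As $m=\Theta(q^{t+1})$, part (b) follows for a
large $t$.

For (c), remove one positive clause $C$ from $\phi_{k+1}$. The result is in
$\UC_k$ by Lemma~\ref{lem:in-uc}. If $\alpha\subseteq Z$ is inconsistent with
$\phi_{k+1}$, then the reduced formula and $\alpha$ imply the negations of all
literals of $C$. A DC encoding of the reduced formula together with $C$ therefore
refutes exactly these sets $\alpha\subseteq Z$ by unit propagation. By
Lemmas~\ref{lem:sim} and~\ref{lem:dual}, its length is at least
$q^{t(k+1)}/(\log q)^{O(1)}$.
\end{proof}

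\section{Conclusion and Further Research}\label{sec:conclusion}

For constraints with selectors over a fixed language, a direct encoding of local
consistency has the optimal exponent among all encodings with complete unit
propagation on the inputs. This exponent can exceed that of the underlying decision
problem. Satisfiability of a q-Horn formula is decidable in linear
time~\cite{BCH90}, while propagation of all its implied literals may need almost
cubically many clauses.

The value of $\kappa$ is determined by the width of the language. For $\delta$ we
have only the condition $(D_k)$, which refers to all instances.

\begin{question}
Is there a characterization of the languages with $\delta=\kappa$ in terms of
polymorphisms?
\end{question}

Our lower bounds apply to URC and PC encodings, but the quadratic and cubic upper
bounds control only the input variables.

\begin{question}
Does every q-Horn formula of length $m$ have a URC encoding of size $O(m^2)$?
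\end{question}

Finally, Theorem~\ref{thm:hierarchy} gives only polynomial gaps. By its part (a),
a larger gap has to exploit assignments to the auxiliary variables.

\begin{question}[\cite{GK13}]
Let $k\ge2$. Are there formulas in $\UC_{k+1}$ all of whose encodings in $\UC_k$,
with unrestricted auxiliary variables, have superpolynomial length?
\end{question}

\end{document}
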